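\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\df}{\operatorname{def}}
\newcommand{\bx}{\operatorname{box}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Active Time Scheduling with Arbitrary Energy Costs:\\ A Quasi-Polynomial Approximation Scheme and a Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In active time scheduling, preemptive jobs with release times and deadlines run on a machine that processes up to $b$ jobs per time slot, and we pay for each slot that is used. The problem is NP-complete, and it has been asked whether the known approximation ratio of $2$ is optimal. We give a $(1+\eps)$-approximation in quasi-polynomial time, so the problem is not APX-hard unless NP has quasi-polynomial time algorithms. The scheme applies even if every slot has its own arbitrary nondecreasing cost as a function of its load. This includes time-of-use prices and time-varying capacities, for which only a logarithmic approximation was known. We also show that at this generality the running time cannot be made polynomial. Under the Exponential Time Hypothesis there is no PTAS, even with a single batch size and slot prices in $\{0,1\}$.
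\end{abstract}

\section{Introduction}

A machine that is switched on draws much of its peak power however little work it does. The \emph{active time} model of Chang, Gabow and Khuller~\cite{CGK} isolates this effect. Job $j$ needs $p_j$ distinct time slots inside its window, at most $b$ jobs share a slot, and each nonempty slot costs one unit. In practice the cost of a slot is rarely so uniform. Electricity prices change over the day, so does the available capacity, and a larger load may require more hardware to be switched on. All of this is captured by giving slot $t$ a nondecreasing cost $c_t(k)$ for running $k$ jobs. We call the resulting problem \emph{generalized active time scheduling}.

The basic problem has $2$-approximations by LP rounding~\cite{CKM,CW} and by a greedy algorithm~\cite{KK}, and a $9/5$-approximation when the windows are nested~\cite{Cao}. Saha and Purohit~\cite{SP} proved that it is NP-complete, and asked whether the ratio $2$ is best possible and can be matched by a hardness result. With prices or nonuniform capacities, the only general guarantee we know of is the logarithmic one that follows from Wolsey's analysis of submodular cover~\cite{Wolsey}. We determine which approximation schemes exist for the generalized problem. Let $N$ be the number of jobs plus the number of slots.

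\begin{theorem}\label{thm:qptas}
For every $\eps\in(0,1]$, generalized active time scheduling has a deterministic $(1+\eps)$-approximation with running time $2^{(\eps^{-1}\log N)^{O(1)}}$ times a polynomial in the input length.
\end{theorem}

\begin{theorem}\label{thm:hard}
Assume the Exponential Time Hypothesis (ETH). There are constants $\eps_0,c>0$ such that no algorithm with running time $N^{\log N/(\log\log N)^c}$ achieves ratio $1+\eps_0$. This holds even if all slots have the same batch size and each has price $0$ or $1$. In particular, there is no PTAS.
\end{theorem}

Theorem~\ref{thm:qptas} answers the hardness question of~\cite{SP}: no constant ratio above $1$ is NP-hard to achieve, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\operatorname{polylog} n})$.

The algorithm cuts the timeline in the middle and decides how much of each crossing job runs on either side. There are exponentially many such decisions. They cannot simply be rounded, because one unit of work may fill the last free place before a very expensive slot. We instead improve a tentative decision over logarithmically many rounds. In each round we compute a crude solution, and we show that a polylogarithmic number of bits describes well enough how an optimal solution differs from it, as seen from the cut.

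Section~\ref{sec:model} defines the model. Section~\ref{sec:alg} presents the algorithm, and Section~\ref{sec:proof} proves the two lemmas it rests on. Section~\ref{sec:red} presents the reduction for Theorem~\ref{thm:hard}, and Section~\ref{sec:redproof} proves it correct.

\subsection{Other Related Work}

For unit jobs the basic problem is polynomial~\cite{CGK}, and it remains so with prices and capacities by the dynamic program of Even et al.~\cite{Even}. Albers and van der Heijden~\cite{AH} study throughput maximization under an active time budget. Chen et al.~\cite{Chen} study time-of-use tariffs together with completion time objectives.

Several of our ingredients have earlier sources. Guessing an approximate profile at the middle of a path underlies the quasi-polynomial schemes for unsplittable flow~\cite{BCES} and its covering version~\cite{HMW}. We sparsify a minimax strategy as in~\cite{Alt,LY}, and apply it to a class of tests as in the proof of the dense model theorem~\cite{RTTV}. The sampling step in Lemma~\ref{lem:dom} follows Clarkson~\cite{Clarkson}. Our reduction takes two devices from~\cite{SP}: unit jobs that lower the capacity of a slot, and processing times padded by the number of slots a job passes over. Its layout is an elementary relative of Malitz's book embedding~\cite{Malitz}.

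\section{Model and Preliminaries}\label{sec:model}

\begin{definition}[Generalized Active Time Scheduling]
There are $T$ slots and $n$ jobs. Job $j$ has an integer processing time $p_j$ and a window $W_j$, which is an interval of slots. Slot $t$ has a nondecreasing cost function $c_t:\{0,\dots,n\}\to\mathbb{Q}_{\ge0}\cup\{\infty\}$ with $c_t(0)=0$. A schedule assigns each job $j$ to $p_j$ distinct slots of $W_j$. The goal is to minimize $\sum_t c_t(k_t)$, where $k_t$ is the number of jobs assigned to $t$.
\end{definition}

A slot with price $w$ and batch size $b$ has $c_t(k)=w$ for $1\le k\le b$ and $c_t(k)=\infty$ for $k>b$. We assume that a schedule of finite cost exists. Throughout, $N=n+T$ and $\ell=\lceil\log_2N\rceil+1$ refer to the input instance. Running times omit factors polynomial in the input length. For a vector $x$ we write $x(Q)=\sum_{t\in Q}x(t)$. Inequalities, minima and absolute values of vectors are coordinatewise.

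In the basic problem $T$ could be given in binary, but this case reduces to ours. The windows cut time into at most $2n$ intervals of interchangeable slots. Solve the flow LP with one variable for the active time of each interval, and round these variables up. This adds at most $2n$ slots, which is acceptable if the LP value is at least $2n/\eps$. Otherwise the optimum is $O(n/\eps)$, and each interval can be truncated to that length.

\paragraph{Options and deficits} An \emph{option} is a pair $(t,k)$ with $k\ge1$ and finite price $c_t(k)$. A set $S$ of options has total price $c(S)$ and gives slot $t$ the capacity $g_S(t)=\max(\{0\}\cup\{k:(t,k)\in S\})$. Consider the network in which job $j$ supplies $p_j$, each job sends at most $1$ to each slot of its window, and slot $t$ absorbs at most $g_S(t)$. The \emph{deficit} $\df(S)$ is $\sum_jp_j$ minus the maximum flow. By flow integrality, our task is to minimize $c(S)$ subject to $\df(S)<1$. In recursive calls the $p_j$ may be fractional.

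The max-flow min-cut theorem gives $\df(S)=-\varphi(g_S)$, where
\begin{equation}\label{eq:cut}
\varphi(u)=\min_{Q}\bigl(\Lambda(Q)+u(Q)\bigr),\qquad
\Lambda(Q)=\sum_j\min\bigl(0,\,|W_j\setminus Q|-p_j\bigr),
\end{equation}
and $Q$ ranges over sets of slots. Each term of $\Lambda$ is concave in $|W_j\cap Q|$, so $\Lambda$ is submodular.

\paragraph{Diminishing returns} A function $f$ on real vectors is \emph{DR} if
\[f(u+w)-f(u)\ \ge\ f(u'+w)-f(u')\qquad\text{whenever } u\le u'\text{ and } w\ge0 .\]
A DR function is lattice submodular: $f(u)+f(u')\ge f(\max(u,u'))+f(\min(u,u'))$. The function $\varphi$ is concave and nondecreasing. It is also DR. Indeed, if $Q$ and $Q'$ attain $\varphi(u+w)$ and $\varphi(u')$, then $(u+w)(Q)+u'(Q')\ge u(Q\cup Q')+(u'+w)(Q\cap Q')$, and we add the submodular inequality for $\Lambda$. It follows that $S\mapsto\varphi(g_S-x)$ is monotone and submodular for every $x$. In particular, so is $-\df(S)$.

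\paragraph{Tools} We use three published algorithmic results. A submodular function can be minimized in polynomial time over a ring family given by implications between elements~\cite{GLS}. The ellipsoid method finds a point in a rational polyhedron, or reports that it is empty, with polynomially many calls to a separation oracle~\cite{GLS}. A nonnegative monotone submodular function can be maximized under a budget within a factor $1-1/e>1/2$ in polynomial time~\cite{Svi}.

\section{Algorithm}\label{sec:alg}

\subsection{The recursion}

Cut the slots into a left and a right half. A job is \emph{crossing} if its window meets both. A \emph{split} is a vector $y$ with $0\le y_j\le p_j$ for every crossing job $j$. It defines two independent instances: $j$ has processing time $y_j$ on the left and $p_j-y_j$ on the right, with its window restricted accordingly. All processing times will be multiples of $1/(32N^4)$, which we call the \emph{grid}. Let $\eta_0=1/(8N^3)$.

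\begin{lemma}[Splitting]\label{lem:split}
Let $\delta\in(0,1]$ and $\eta\in[\eta_0,1]$. In time $2^{(\ell/\delta)^{O(1)}}$ we can compute a list of splits on the grid with the following property. For every set $B^*$ with $\df(B^*)\le\eta$, there are a split in the list and a set $B$ with $c(B)\le(1+\delta)c(B^*)$ whose deficit is at most $4\eta$ in each half.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:qptas}]
Set $\delta=\eps/(2\ell)$. The recursive procedure receives an instance and a tolerance $\eta$. If there is one slot, it returns a cheapest set with deficit at most $\eta$, if there is one; such a set needs at most one option. Otherwise it tries every split of Lemma~\ref{lem:split}, solves both halves with tolerance $4\eta$, and returns the cheapest union found.

Suppose the instance has $T'\le2^h$ slots. By induction, every returned set has deficit at most $T'4^h\eta$. Also by induction, if $\df(B^*)\le\eta$, then a set of price at most $(1+\delta)^hc(B^*)$ is returned. We start with $\eta=\eta_0$ and $h=\lceil\log_2T\rceil$. The deficit is then at most $4T^3\eta_0<1$, and the ratio is at most $e^{\eps/2}\le1+\eps$. The recursion has depth at most $\ell$, which gives the running time.
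\end{proof}

\subsection{One side of the cut}\label{sec:side}

Fix a split and one of the halves. In this subsection and in Section~\ref{sec:proof}, all slots and options belong to this half, and $y_j$ is the processing time of crossing job $j$ in it. We number the slots towards the cut, so the window of each crossing job is a suffix. The letters $J$ and $R$ denote sets of crossing jobs. The \emph{profile} of $J$ is
\[\pi_J(t)=|\{j\in J:t\in W_j\}|,\]
and it is nondecreasing in $t$. Define $\Lambda$ and $\varphi$ by~\eqref{eq:cut} using only the noncrossing jobs of this half. For a real vector $x$ on the slots, put
\[L_S(x)=\min_Q\bigl(\Lambda(Q)+g_S(Q)+x(\overline Q)\bigr)=\sum_tx(t)+\varphi(g_S-x).\]
Applying~\eqref{eq:cut} to all jobs of the half shows that its deficit is
\begin{equation}\label{eq:def}
\df(S)=\max_J\bigl(y(J)-L_S(\pi_J)\bigr).
\end{equation}
The properties of $\varphi$ give the following.
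\begin{itemize}
\item[(L1)] $L_S$ is concave and DR in $x$.
\item[(L2)] For fixed $x$, $L_S(x)$ is monotone and submodular in $S$.
\item[(L3)] If $S\subseteq U$, then $L_U-L_S$ is nonnegative and nondecreasing in $x$.
\end{itemize}

Fix a number $D$ with $4\eta_0\le D\le N^2$. Call $S$ \emph{admissible} if $\df(S)\le2D$, and define its shifted slack
\[\sigma_S(J)=L_S(\pi_J)-y(J)+3D .\]
For admissible $S$ we have $D\le\sigma_S(J)\le4N^2$. By (L1), $\sigma_S$ is submodular in $J$. Since it is positive, both $\sigma_S(J\cup J')$ and $\sigma_S(J\cap J')$ are at most $\sigma_S(J)+\sigma_S(J')$.

\subsection{Two subroutines}

The first subroutine buys a few extra options, after which no cheap purchase can multiply any slack by a large factor. Given a budget $\theta\ge0$, a \emph{bundle} is a set of options of total price at most $\theta$.

\begin{lemma}[Saturation]\label{lem:sat}
Given $\theta$ and an admissible $S$, in time $2^{O(\ell^4)}$ we can find a union $X$ of $O(\ell^6)$ bundles such that, for every $q$ and every union $Z$ of $q$ bundles,
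\[\sigma_{S\cup X\cup Z}(J)\le(1+32\ell q)\,\sigma_{S\cup X}(J)\qquad\text{for all }J.\]
\end{lemma}

We say that $S\cup X$ is obtained by \emph{saturating} $S$. The second subroutine uses a known solution $A$ to describe an unknown solution $B$ whose slacks are comparable.

\begin{lemma}[Sketching]\label{lem:sketch}
Given $\eta$, an admissible $A$ and an integer $K\ge1$, in time $2^{(\ell K)^{O(1)}}$ we can compute a list of rational polyhedra, each with a separation algorithm within the same time bound, such that the following holds. Let $B$ be admissible, and suppose that for all $J$,
\[\sigma_{A\cup B}(J)\le K\min\bigl(\sigma_A(J),\sigma_B(J)\bigr)\qquad\text{and}\qquad y^*(J)\le L_B(\pi_J)+\eta .\]
Then some polyhedron in the list contains $y^*$, and each of its points $y'$ satisfies
\[y'(J)\le L_B(\pi_J)+\eta+\sigma_B(J)/16\qquad\text{for all }J.\]
\end{lemma}

\subsection{Computing the splits}

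We now prove Lemma~\ref{lem:split} from these two lemmas. To \emph{guess} means to branch over all possibilities. A branch is abandoned if one of its steps fails.

Let $\beta=\delta/(c_1\ell^7)$ for a sufficiently large constant $c_1$. Guess $C$ with $c(B^*)\le C\le2c(B^*)$. It suffices to try $0$ and the option prices multiplied by powers of two up to $2N^2$. Use bundles of budget $\theta=\beta C$. Call an option \emph{large} if its price exceeds $\beta C$, and \emph{small} otherwise. Guess the large options of $B^*$; there are at most $1/\beta$ of them.

Any set of small options of total price at most $9\ell C$ is a union of $q=\lceil1+18\ell/\beta\rceil$ bundles. Let $K=1+32\ell q$. Start with $y=0$ and $D=N^2$, and repeat the following round while $D\ge4\eta$.

\paragraph{Step 1} In each half, let $A$ consist of the guessed large options and all options of price $0$. While $\df(A)>2D$, add the small option with the largest decrease of deficit per unit price. Fail if this does not finish within a total added price of $8\ell C$. Then saturate $A$.

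\paragraph{Step 2} In each half, apply Lemma~\ref{lem:sketch} to $A$ and guess a polyhedron from the list. Find a split $y'$ such that $y'$ lies in the left polyhedron and $p-y'$ lies in the right one.

\paragraph{Step 3} Replace $y$ by $(y+y')/2$, rounded down to the grid, and replace $D$ by $3D/4$.

\medskip
Each surviving branch outputs its final $y$. There are $O(\ell)$ rounds and $K=(\ell/\delta)^{O(1)}$, so the running time is as claimed.

\paragraph{Verification} A maximum flow for $B^*$ gives a split $y^*$ under which $B^*$ has deficit at most $\eta$ in each half. In the analysis we maintain a set $B$, initially $B^*$, which we saturate in both halves in every round. This adds $O(\ell^7)$ bundles in total. By the choice of $\beta$, their price is at most $\delta C/2\le\delta\,c(B^*)$. Thus $c(B)\le(1+\delta)c(B^*)\le2C$ throughout, and $B$ has the same large options as $B^*$.

We claim that on some branch, $B$ has deficit at most $D$ in each half under the current split. When the loop ends this proves the lemma. The claim holds initially. Assume it holds at the start of a round.

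Consider Step 1 in one half. If $C=0$, then $A\supseteq B$ from the start. Otherwise, by submodularity, some option of $B\setminus A$ decreases the deficit by at least $(\df(A)-D)/(2C)$ per unit price. After the greedy loop has spent $s$, we therefore have $\df(A)-D\le N^2e^{-s/(2C)}$. So it spends at most $2C\ln(N^2/D)+\beta C\le8\ell C$. Saturation adds at most $C$.

Each of $A\setminus B$ and $B\setminus A$ is now a union of $q$ bundles. Both sets are saturated, so $\sigma_{A\cup B}\le K\min(\sigma_A,\sigma_B)$. Since $B\supseteq B^*$, equation~\eqref{eq:def} gives the other hypothesis of Lemma~\ref{lem:sketch}. Guess the polyhedra that the lemma provides. The system in Step 2 is then feasible, as $y^*$ satisfies it.

Finally, fix a half and a set $J$, and let $s=L_B(\pi_J)-y(J)\ge-D$. Then
\[\frac{y(J)+y'(J)}2-L_B(\pi_J)\le\frac12\Bigl(-s+\eta+\frac{s+3D}{16}\Bigr)\le\frac{11}{16}D,\]
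where we used $\eta\le D/4$. Rounding changes the left side by at most $n/(32N^4)\le D/16$. By~\eqref{eq:def} the new deficit is at most $3D/4$. This proves the claim, and with it Lemma~\ref{lem:split}.\qed

\section{Proofs of the Subroutines}\label{sec:proof}

We work in the setting of Section~\ref{sec:side}. The \emph{scales} are the $O(\ell)$ numbers $F=2^iD<8N^2$ with $i\ge0$. For admissible $S$, call $J$ \emph{$F$-tight} if $\sigma_S(J)\le F$. Every $J$ has a scale with $F/2<\sigma_S(J)\le F$. There may be exponentially many $F$-tight sets, and our first goal is to represent them by quasi-polynomially many.

\subsection{Nets of tight sets}

\begin{lemma}\label{lem:search}
Given $S$, a set $R$, a rational vector $v$, and coordinatewise upper and lower bounds on $\pi_{J\cap R}$ and $\pi_{J\setminus R}$, we can minimize $L_S(\pi_J)-v(J)$ subject to these bounds in polynomial time.
\end{lemma}

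\begin{proof}
Order the crossing jobs by decreasing window. Encode $J$ by the numbers of members of $J\cap R$ and of $J\setminus R$ in each prefix of this order. The valid encodings that respect the bounds are the integer solutions of a system of bounds and difference constraints. Written in unary, they form a ring family given by implications. The value $v(J)$ is linear in the encoding, and each $\pi_J(t)$ is a sum of two of its coordinates. By (L1) the objective is DR in the encoding, and hence submodular on the ring family.
\end{proof}

Taking $R$ to be all crossing jobs lets us impose bounds on $\pi_J$ itself. Now fix an admissible $S$, a scale $F$ and an integer $M\ge2\ell$. For an $F$-tight set $R$, define
\[\rho_R(t)=\max_{R'\ F\text{-tight}}\min\bigl(\pi_{R'\setminus R}(t),\pi_{R\setminus R'}(t)\bigr),\qquad
\bx(R)=\{x:|x-\pi_R|\le\rho_R/M\}.\]
Lemma~\ref{lem:search} decides whether $\rho_R(t)\ge a$ for any $a$, so the box is computable in polynomial time. An \emph{$(F,M)$-net} for $S$ is a family $\cR$ of $F$-tight sets whose boxes together contain the profile of every $F$-tight set.

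\begin{lemma}\label{lem:net}
An $(F,M)$-net of size $2^{O(M\ell^3)}$ can be computed in time $2^{O(M\ell^3)}$.
\end{lemma}

\begin{proof}
Let $J$ be an unknown $F$-tight set and let $M'=16M$. Find any $F$-tight set $R_0$; if there is none, the net is empty. For $i=0,\dots,\ell-1$ do the following. Guess the functions $\pi_{J\setminus R_i}$ and $\pi_{R_i\setminus J}$, with positive values rounded down to powers of $1+1/M'$. They are monotone, so there are $2^{O(M\ell^2)}$ choices. Put $\Delta_i=\pi_{J\triangle R_i}$. Since $\pi_J=\pi_{R_i}+\pi_{J\setminus R_i}-\pi_{R_i\setminus J}$, the guess confines each $\pi_J(t)$ to a known interval of length at most $\Delta_i(t)/M'$. By Lemma~\ref{lem:search}, find an $F$-tight set $R_{i+1}$ whose profile lies in all intervals obtained so far. One exists for the correct guesses, because $J$ qualifies. The net consists of the sets $R=R_\ell$ over all branches.

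We check that $\pi_J\in\bx(R)$ for the correct guesses. Fix $t$ and omit it from the notation. If $\Delta_i=0$ for some $i<\ell$, then $\pi_J=\pi_R$. Otherwise $1\le\Delta_i\le n<2^{\ell-1}$ for all $i<\ell$, so $\Delta_{i+1}\ge\Delta_i/2$ for some $i\le\ell-2$. By the triangle inequality, some $R'\in\{J,R_{i+1}\}$ has $\pi_{R\triangle R'}\ge\Delta_i/4$. The values $\pi_J$, $\pi_R$ and $\pi_{R_{i+1}}$ all lie in the interval from round $i$. Hence
\[\rho_R\ge\frac{\pi_{R\triangle R'}-|\pi_R-\pi_{R'}|}2\ge\frac{\Delta_i}{16}
\qquad\text{and}\qquad|\pi_J-\pi_R|\le\frac{\Delta_i}{M'}\le\frac{\rho_R}M.\qedhere\]
\end{proof}

The next lemma shows that the functions of interest are almost affine on each box, with a common slope.

\begin{lemma}\label{lem:flat}
Let $R$ be $F$-tight for $S$. Let $U\supseteq S$ satisfy $\sigma_U(R)\le H$, and let $\alpha$ be a supergradient of $L_U$ at $\pi_R$. Let $\Psi\le L_U$ be concave and DR, and suppose that
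\[|\Psi(\pi_J)-y(J)+3D|\le H\qquad\text{whenever }\sigma_S(J)\le2F.\]
If $\pi_R+v\in\bx(R)$, then
\[|\Psi(\pi_R+v)-\Psi(\pi_R)-\alpha\cdot v|\le16\ell H/M,\]
and the same bound holds with $L_U$ in place of $\Psi$.
\end{lemma}

\begin{proof}
Write $x=\pi_R$. For $i=0,\dots,\ell-1$, let $R_i$ attain $\rho_R(t)$ at the first $t$ with $\rho_R(t)\ge2^i$. If there is no such $t$, let $R_i=R$. The functions $\rho_i=\min(\pi_{R_i\setminus R},\pi_{R\setminus R_i})$ are nondecreasing. So $\rho_R\le2\max_i\rho_i\le2\ell\bar\rho$, where $\bar\rho$ is their average.

Fix $i$, and let $u=\pi_{R_i\setminus R}$ and $w=\pi_{R\setminus R_i}$. Write $\partial_a(z)=\Psi(z+a)-\Psi(z)$. Since $u,w\ge\rho_i$, the DR property gives
\begin{align*}
\partial_u(x-w)-\partial_u(x)&\ge\partial_u(x-\rho_i)-\partial_u(x)\\
&=\bigl[\partial_{\rho_i}(x-\rho_i)-\partial_{\rho_i}(x)\bigr]+\bigl[\partial_{u-\rho_i}(x)-\partial_{u-\rho_i}(x+\rho_i)\bigr]\\
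&\ge2\Psi(x)-\Psi(x+\rho_i)-\Psi(x-\rho_i).
\end{align*}
The left side equals $\Psi(\pi_{R_i})+\Psi(\pi_R)-\Psi(\pi_{R\cap R_i})-\Psi(\pi_{R\cup R_i})$. All four sets have $\sigma_S\le2F$ and $y$ is modular, so this is at most $4H$. Averaging over $i$ and using concavity, we get
\[2\Psi(x)-\Psi(x+\bar\rho)-\Psi(x-\bar\rho)\le4H.\]

Let $f(v)=L_U(x)+\alpha\cdot v-\Psi(x+v)$. This function is convex and nonnegative, and $f(0)\le2H$. Thus $f(\bar\rho)+f(-\bar\rho)\le8H$. For $|v|\le\bar\rho$, apply the DR property to the increment $\bar\rho+v$ at the points $x-\bar\rho\le x-v$. It gives $f(v)+f(-v)\le f(\bar\rho)+f(-\bar\rho)$. Hence $0\le f(v)\le8H$ whenever $|v|\le\bar\rho$.

If $x+v\in\bx(R)$, then $|v|\le(2\ell/M)\bar\rho$, and convexity gives $f(\pm v)-f(0)\le16\ell H/M$. Convexity also gives $f(v)-f(0)\ge f(0)-f(-v)$. This proves the bound for $\Psi$. The corresponding function for $L_U$ is convex and lies between $0$ and $f$, so the last step applies to it too.
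\end{proof}

\subsection{Domination}

Say that $J'$ \emph{dominates} $J$ if $\pi_{J'}\ge\pi_J$. By (L3), any purchase then helps $J'$ at least as much as it helps $J$.

\begin{lemma}\label{lem:dom}
Let $J_1,\dots,J_m$ be a list of sets, possibly with repetitions.
\begin{itemize}
\item[(a)] Fewer than $\ell$ entries fail to be dominated by the union of the other entries.
\item[(b)] There are at most $2\ell(1+\log_2m)$ entries whose union dominates every entry.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $P_i$ be the set of jobs that occur in entry $i$ only. If entry $i$ fails, then at some slot $t_i$ we have $a_i:=\pi_{P_i}(t_i)>\sum_{j\ne i}\pi_{P_j}(t_i)$. Sort the failing entries by $t_i$. Profiles are nondecreasing, so each $a_i$ exceeds the sum of all earlier ones. If $r$ entries fail, then $2^r-1\le\sum_ia_i\le n$, and so $r<\ell$.

(b) Draw $2\ell$ entries independently and uniformly. By (a) and symmetry, the last is dominated by the union of the others with probability more than $1/2$. So the union of some $2\ell$ entries dominates more than half of the list. Remove the dominated entries and repeat.
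\end{proof}

\subsection{Proof of the Saturation Lemma}

Write $G_Z=L_{S\cup Z}-L_S$. For each scale $F$ we compute an $(F,64\ell)$-net $\cR$ for $S$ and select some bundles. The set $X$ is the union of all selected bundles.

Apply Lemma~\ref{lem:flat} with $U=S\cup Z$, $\Psi=L_S$ and $H=2F+G_Z(\pi_R)$. For every $Z$, every $R\in\cR$ and every $x\in\bx(R)$, it gives
\begin{equation}\label{eq:gain}
|G_Z(x)-G_Z(\pi_R)|\le F+G_Z(\pi_R)/2 .
\end{equation}

\paragraph{Selecting bundles} For each $R\in\cR$, use (L2) and~\cite{Svi} to find a bundle $Z_R$ that maximizes $G_Z(\pi_R)$ within a factor of $2$. Call $R$ \emph{loose} if $G_{Z_R}(\pi_R)\ge5\ell F$. Say that $R$ \emph{lifts} $R'$ if $G_{Z_R}(\pi_{R'})\ge4F$. Every loose set lifts itself.

Among any $\ell$ loose sets, one lifts another. Indeed, by Lemma~\ref{lem:dom}(a) one of them, say $R$, is dominated by the union $Y$ of the others. If $R$ lifts none of the others, each of them has $\sigma_{S\cup Z_R}<5F$. Then
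\[G_{Z_R}(\pi_R)\le G_{Z_R}(\pi_Y)\le\sigma_{S\cup Z_R}(Y)<5\ell F,\]
which is a contradiction.

Let $\mathcal V$ be a nonempty family of loose sets, and join two members if one lifts the other. This graph has no independent set of size $\ell$, so by Tur\'an's theorem its average degree is at least $|\mathcal V|/\ell-1$. Some member therefore lifts at least $|\mathcal V|/(2\ell)$ members, counting itself. Greedily, we find $O(\ell\log(2|\cR|))=O(\ell^5)$ loose sets that together lift all loose sets, and we select their bundles. Over all scales this is $O(\ell^6)$ bundles.

\paragraph{Verification} Fix $J$ and the scale with $F/2<\sigma_{S\cup X}(J)\le F$. Then $J$ is $F$-tight for $S$, so $\pi_J\in\bx(R)$ for some $R$ in the net of this scale. If $R$ were loose, some selected bundle $Z$ would have $G_Z(\pi_R)\ge4F$. Then~\eqref{eq:gain} would give $G_Z(\pi_J)\ge F$, and so $\sigma_{S\cup X}(J)\ge D+F$, which is false.

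So $R$ is not loose, and every bundle $Z$ has $G_Z(\pi_R)\le10\ell F$. By~\eqref{eq:gain},
\[G_Z(\pi_J)\le16\ell F\le32\ell\,\sigma_{S\cup X}(J).\]
By (L2), adding $q$ bundles to $S\cup X$ raises the slack of $J$ by at most $q$ times this bound. This proves Lemma~\ref{lem:sat}.\qed

\subsection{Sorting profiles}

For vectors $x_1,\dots,x_m$, let $x_{(1)}\ge\dots\ge x_{(m)}$ be obtained by sorting the $m$ values in each coordinate separately.

\begin{lemma}\label{lem:sort}
Let $\Phi_S(x_1,\dots,x_m)=\sum_iL_S(x_{(i)})$.
\begin{itemize}
\item[(a)] If $x_i=\pi_{J_i}$ for all $i$, there are sets $J_{(i)}$ with $x_{(i)}=\pi_{J_{(i)}}$ and $\sum_i\mathbf 1_{J_{(i)}}=\sum_i\mathbf 1_{J_i}$.
\item[(b)] $\Phi_S(x_1,\dots,x_m)\le\sum_iL_S(x_i)$.
\item[(c)] $\Phi_S$ is jointly concave, and it is DR in each argument when the others are fixed.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Order the crossing jobs by decreasing window, and encode each set by its sequence of prefix counts. These sequences start at $0$ and have increments in $\{0,1\}$. Coordinatewise sorting preserves this property and preserves the sum of the sequences. Each value of a profile is one of the prefix counts.

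(b) Sorting can be done by repeatedly replacing two vectors by their maximum and minimum. By lattice submodularity, no such step increases the sum.

(c) Let $Q(x)$ be the largest minimizer in the definition of $L_S(x)$. If $x\ge x'$, uncrossing shows that $Q(x)\cup Q(x')$ is a minimizer for $x$, so $Q(x)\supseteq Q(x')$. Therefore
\[\Phi_S=\min_{Q_1\supseteq\dots\supseteq Q_m}\ \sum_i\bigl(\Lambda(Q_i)+g_S(Q_i)+x_{(i)}(\overline{Q_i})\bigr).\]
For a fixed chain, a slot $t$ that lies outside exactly $r$ of the sets contributes the sum of the $r$ smallest among $x_1(t),\dots,x_m(t)$. This is concave, so $\Phi_S$ is concave.

Now vary only $x=x_1$. The right derivative of $\Phi_S$ in coordinate $t$ equals that of $L_S$ at $x_{(i)}$, where $i=1+|\{j\ge2:x_j(t)>x(t)\}|$. Increasing $x$ cannot increase the index $i$ and cannot decrease any sorted vector. So the point $x_{(i)}$ can only increase, and by (L1) the derivative can only decrease. Since $\Phi_S$ is continuous and piecewise linear, it is DR in $x$.
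\end{proof}

\subsection{Proof of the Sketching Lemma}

Let $U=A\cup B$, $\Gamma=L_B-L_A$ and $\xi=1/(32K)$. Let $m\ge2$ be the least power of two such that
\[2\kappa\sqrt{2\ell/m}\le\xi/8,\qquad\text{where }\kappa=2\ell(1+\log_2m)K.\]
Put $M=256\ell mK/\xi$ and $\lambda=m+2\kappa$. The numbers $m$, $M$ and $\lambda$ are $(\ell K)^{O(1)}$.

Fix a scale $F$ and compute an $(F,M)$-net $\cR$ for $A$. Scales with an empty net are skipped. We will use Lemma~\ref{lem:flat} with $S=A$ and $H=mKF$, for which its error bound is $\xi F/16$. Applying it to $\Psi=L_A$ and to $\Psi=L_B$ gives
\begin{equation}\label{eq:const}
|\Gamma(x)-\Gamma(\pi_R)|\le\xi F/8\qquad\text{for }R\in\cR,\ x\in\bx(R).
\end{equation}
Define two functions on $\cR$, both unknown to the algorithm:
\[\low(R)=\max_{J:\ \pi_J\in\bx(R)}\bigl(y^*(J)-\eta-L_A(\pi_J)\bigr),\qquad\up(R)=\Gamma(\pi_R).\]
We will show that a function with a short description lies approximately between them.

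\paragraph{Step 1: sums over $m$ sets} Let $\Theta(x_1,\dots,x_m)=\Phi_B(x_1,\dots,x_m)-\sum_iL_A(x_i)$. For $R_1,\dots,R_m\in\cR$ and $\mathbf x=(\pi_{R_1},\dots,\pi_{R_m})$, we claim that
\begin{equation}\label{eq:theta}
\sum_i\low(R_i)-m\xi F/8\ \le\ \Theta(\mathbf x)\ \le\ \sum_i\up(R_i).
\end{equation}
The second inequality is Lemma~\ref{lem:sort}(b). For the first, let $J_i$ attain $\low(R_i)$. Write $\pi_{J_i}=x_i+v_i$ and $\mathbf v=(v_1,\dots,v_m)$. By Lemma~\ref{lem:sort}(a) and the hypothesis on $y^*$,
\[\sum_i\bigl(y^*(J_i)-\eta\bigr)=\sum_i\bigl(y^*(J_{(i)})-\eta\bigr)\le\Phi_B(\mathbf x+\mathbf v).\]
So $\sum_i\low(R_i)\le\Theta(\mathbf x+\mathbf v)$, and it remains to compare this with $\Theta(\mathbf x)$.

Define $\Psi_i(z)=\Phi_B(x_1,\dots,z,\dots,x_m)-\sum_{j\ne i}L_B(x_j)$, with $z$ in position $i$. By Lemma~\ref{lem:sort}, $\Psi_i$ is concave and DR, and $\Psi_i\le L_B\le L_U$. Suppose $\sigma_A(J)\le2F$. Then $\Psi_i(\pi_J)-y(J)+3D\le\sigma_B(J)\le2KF$. By Lemma~\ref{lem:sort}(a), the same quantity is a sum of $m$ values of $\sigma_B$ minus $\sum_{j\ne i}\sigma_B(R_j)$, so it is at least $-mKF$. Thus Lemma~\ref{lem:flat} applies to $\Psi_i$ at $R_i$.

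Let $\alpha_i$ be a supergradient of $L_U$ at $x_i$, and let $(\gamma_1,\dots,\gamma_m)$ be a supergradient of $\Phi_B$ at $\mathbf x$. Boxes are symmetric, so $x_i-v_i\in\bx(R_i)$. Using Lemma~\ref{lem:flat} for $\Psi_i$ and then for $L_A$,
\[\gamma_i\cdot v_i\le\Psi_i(x_i)-\Psi_i(x_i-v_i)\le\alpha_i\cdot v_i+\frac{\xi F}{16}\le L_A(x_i+v_i)-L_A(x_i)+\frac{\xi F}8 .\]
Since $\Phi_B(\mathbf x+\mathbf v)\le\Phi_B(\mathbf x)+\sum_i\gamma_i\cdot v_i$, we obtain $\Theta(\mathbf x+\mathbf v)\le\Theta(\mathbf x)+m\xi F/8$. This proves~\eqref{eq:theta}.

\paragraph{Step 2: tests} Let $\gap(\mathbf x)=\sum_iL_A(x_i)-\Phi_A(\mathbf x)$, so that
\[\Theta(\mathbf x)=\sum_i\Gamma(x_{(i)})-\gap(\mathbf x).\]
On profiles of net sets, $\gap(\mathbf x)=\sum_i\sigma_A(R_i)-\sum_i\sigma_A(R_{(i)})$ lies in $[0,mF]$. A \emph{test} is one of the following functions from $\cR$ to $[0,1]$:
\begin{itemize}
\item $R\mapsto\mathbf 1[\pi_R(t)\ge a]$, for a slot $t$ and an integer $1\le a\le n$;
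\item $R\mapsto\gap(\pi_R,\pi_{R_2},\dots,\pi_{R_m})/(mF)$, for fixed $R_2,\dots,R_m\in\cR$.
\end{itemize}
There are at most $N^2+|\cR|^m$ tests, and the algorithm can compute all of them. Let $\mu,\nu$ be distributions on $\cR$, and let $\tau$ be the maximum of $|\E_\mu f-\E_\nu f|$ over tests $f$. We claim that
\begin{equation}\label{eq:tests}
\E_\nu\low-\E_\mu\up\le\lambda F\tau+\xi F/4 .
\end{equation}

Let $\mathbf x$ and $\mathbf x'$ be the profiles of $m$ independent samples from $\mu$ and from $\nu$, respectively. Replacing one sample at a time and using the tests of the second kind gives
\[|\E\gap(\mathbf x)-\E\gap(\mathbf x')|\le m^2F\tau.\]
Next, let
\[d=\max_{t,a}\Bigl|\,|\{i:x_i(t)\ge a\}|-|\{i:x'_i(t)\ge a\}|\,\Bigr|.\]
Each difference is a sum of $2m$ independent variables of range $1$, and its mean is at most $m\tau$ in absolute value. Hoeffding's lemma and the usual bound on the expected maximum give $\E d\le m\tau+\sqrt{m\ln(2N^2)}\le m\tau+\sqrt{2m\ell}$. By the definition of $d$, we have $x'_{(i+d)}\le x_{(i)}$ and $x_{(i+d)}\le x'_{(i)}$ for all $i\le m-d$.

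Let $G$ be either $L_U-L_A$ or $L_U-L_B$. By (L3), it is nonnegative and nondecreasing. By Lemma~\ref{lem:dom}(b), $x_{(1)}\le\pi_Y$ for a union $Y$ of at most $2\ell(1+\log_2m)$ net sets. Each of these has $\sigma_U\le KF$, so $G(x_{(1)})\le\sigma_U(Y)\le\kappa F$. The same holds for $x'_{(1)}$. Shifting indices by $d$ now shows that $\sum_iG(x_{(i)})$ and $\sum_iG(x'_{(i)})$ differ by at most $d\kappa F$. The function $\Gamma$ is the difference of the two choices of $G$, so
\[\frac1m\bigl|\E\Theta(\mathbf x)-\E\Theta(\mathbf x')\bigr|\le mF\tau+2\kappa F\bigl(\tau+\sqrt{2\ell/m}\bigr)\le\lambda F\tau+\xi F/8 .\]
Together with~\eqref{eq:theta}, this proves~\eqref{eq:tests}.

\paragraph{Step 3: a short description} Consider the zero-sum game in which the maximizer picks $(R,R')\in\cR^2$, the minimizer picks a test or the negative of a test, called $f$, and the payoff is
\[\low(R')-\up(R)-\lambda F\bigl(f(R')-f(R)\bigr).\]
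By~\eqref{eq:tests}, its value is at most $\xi F/4$. By the minimax theorem, some convex combination $\bar f$ of signed tests achieves this bound against all pairs. Put $a=\min_R(\up(R)-\lambda F\bar f(R))+\xi F/4$. Then
\[\low\le\lambda F\bar f+a\le\up+\xi F/4\qquad\text{on }\cR .\]
Since $|\up|\le KF$, we have $|a|\le(K+\lambda+1)F$.

By Hoeffding's inequality and a union bound, some average $\hat f$ of $r=O((\lambda/\xi)^2\log(2|\cR|))$ signed tests is within $\xi/(8\lambda)$ of $\bar f$ on all of $\cR$. Let $\hat a$ be a multiple of $\xi F/8$ in $[a+\xi F/8,\,a+\xi F/4]$. Then $h_F=\lambda F\hat f+\hat a$ satisfies
\begin{equation}\label{eq:sandwich}
\low\le h_F\le\up+5\xi F/8 .
\end{equation}
By Lemma~\ref{lem:net}, $\log|\cR|$ and $r$ are $(\ell K)^{O(1)}$. So there are only $2^{(\ell K)^{O(1)}}$ functions of this form, and we can list them without knowing $B$ or $y^*$.

\paragraph{Step 4: the polyhedra} For every choice of one listed function $h_F$ per scale, output the polyhedron of all $y'$ with
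\[y'(J)\le L_A(\pi_J)+h_F(R)+\eta\]
for all scales $F$, all $R$ in the net of scale $F$, and all $J$ with $\pi_J\in\bx(R)$. Separation takes one call to Lemma~\ref{lem:search} per box.

Choose the functions that satisfy~\eqref{eq:sandwich}. The polyhedron contains $y^*$ because $\low\le h_F$. Let $y'$ be any of its points and let $J$ be any set. Take the scale with $F/2<\sigma_A(J)\le F$ and a box of that scale containing $\pi_J$. By~\eqref{eq:const} and~\eqref{eq:sandwich}, $y'(J)\le L_B(\pi_J)+\eta+\xi F$. Finally,
\[\xi F\le2\xi\sigma_A(J)\le2\xi\sigma_U(J)\le2\xi K\sigma_B(J)=\sigma_B(J)/16.\]
This proves Lemma~\ref{lem:sketch} and completes the proof of Theorem~\ref{thm:qptas}.\qed

\section{Reduction}\label{sec:red}

We turn to Theorem~\ref{thm:hard}; the notation from here on is independent of the previous two sections. We start from Dinur's PCP of quasi-linear length~\cite{Dinur} and the linear-size reductions of Papadimitriou and Yannakakis~\cite{PY}. Together they give constants $\Delta,c_0,\gamma>0$ and a polynomial-time map from a 3-CNF formula with $s$ clauses to a graph $G$ and an integer $k$. The graph has maximum degree at most $\Delta$ and $m=O(s\log^{c_0}s)$ edges, and $k\le m$. Its minimum vertex cover has size at most $k$ if the formula is satisfiable, and at least $k+\gamma m$ otherwise. By the sparsification lemma~\cite{IPZ}, ETH rules out deciding satisfiability in time $2^{o(s)}$.

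We build an instance of size $2^{O(\sqrt m\log m)}$ in which each edge carries a large amount of work between its endpoints. Two edge gadgets will barely interfere if they carry very different amounts. They will also barely interfere if they are nested and carry the same amount using very different numbers of jobs. These two parameters, with $O(\sqrt m)$ values each, accommodate all the edges.

\subsection{Layout}

Replace each edge $e=u_ev_e$ of $G$ by a path $u_e\,a_e\,b_e\,v_e$, and call the new graph $G'=(V',E')$. Subdividing an edge twice raises the size of a minimum vertex cover by exactly one, so the total increase is $m$.

Order the vertices of $G$ arbitrarily and let $q=\lceil\sqrt m\rceil$. Let $r(e)$ be the rank of $e$ when the edges are sorted by $u_e$. Write its rank when they are sorted by $v_e$, counted from $0$, as $h(e)q+l(e)$ with $0\le h(e),l(e)<q$. We order $V'$ as follows. The vertices of $G$ come first. The $a_e$ follow, by decreasing $r(e)$. The $b_e$ come last, by decreasing $l(e)$, with ties broken by increasing $r(e)$.

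A \emph{rainbow} is a set of edges that are pairwise nested in this order and have distinct endpoints. Consider the following $2q+1$ groups of edges:
\begin{itemize}
\item all edges $u_ea_e$, listed by increasing $r(e)$;
\item for each value of $l(e)$, the edges $a_eb_e$, listed by decreasing $r(e)$;
\item for each value of $h(e)$, the edges $v_eb_e$, listed by increasing $l(e)$.
\end{itemize}
In each list the left endpoints are nondecreasing and the right endpoints are decreasing. So each group splits into at most $\Delta$ rainbows. After cutting up the long ones, we have a partition of $E'$ into $O(q)$ rainbows with at most $q$ edges each.

Number the rainbows from $1$. The \emph{level} of an edge is the number of its rainbow. Its \emph{depth} is its position within the rainbow, with the outermost edge at depth $1$. Let $\omega=7|V'||E'|$. For an edge $e\in E'$ of level $i$ and depth $d$, put
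\[M_e=\omega^{q+i},\qquad k_e=\omega^d,\qquad n_e=M_e/k_e\ge\omega .\]

\subsection{Vertex gadget}

The timeline has one segment for each vertex of $V'$, in the order above. The segment of $v$ contains one \emph{paid slot} of price $1$. For each edge $e$ at $v$, it also contains a block of $n_e$ \emph{free slots} of price $0$. These slots belong to $e$ and have the level of $e$.

\subsection{Edge gadget}

Let $e=uv$ with $u$ before $v$. We create $M_e$ \emph{local jobs} of base length $1$ whose window is the segment of $u$, and another $M_e$ for the segment of $v$. We also create $k_e$ \emph{long jobs} of base length $n_e$. Their window runs from the start of the segment of $u$ to the end of the segment of $v$. All these jobs have the level of $e$. There are at most $3M_e$ of them, and their base lengths sum to $3M_e$.

\subsection{Processing times and capacities}

A pair $(j,t)$ is \emph{reserved} if $t$ is a free slot in the window of $j$ and the level of $t$ exceeds that of $j$. The processing time of $j$ is its base length plus the number of its reserved pairs. A free slot of edge $e$ gets capacity $k_e$ plus the number of its reserved pairs.

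Let the batch size $b$ be the number of jobs created so far, which is at least every capacity. To give a free slot its capacity $g$, we add $b-g$ unit jobs whose window is that slot alone. We ignore these jobs below. The instance has size $N=\omega^{O(q)}=2^{O(\sqrt m\log m)}$, and it can be built in time polynomial in $N$.

\section{Proof of the Lower Bound}\label{sec:redproof}

We show that the optimal cost equals the size of a minimum vertex cover of $G'$.

\subsection{Vertex cover to schedule}

Run $j$ in $t$ for every reserved pair $(j,t)$. Each job now needs only its base length, and each free slot of $e$ has $k_e$ places left. For each edge $e$, choose an endpoint $u$ in the cover and let $v$ be the other endpoint. Run the local jobs of $e$ at $u$ in the paid slot of $u$. Run its long jobs in all $n_e$ slots of its block at $u$. Distribute its $M_e=k_en_e$ local jobs at $v$ evenly over its block at $v$. All capacities are respected, and only the paid slots of the cover are active.

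\subsection{Schedule to vertex cover}

Suppose that some schedule leaves the paid slots at both ends of an edge $e$ inactive. Let $E_<$ be the set of edges of lower level than $e$, and let $\mathcal J$ consist of the jobs of $e$ and of the edges in $E_<$. The edges in $E_<$ have at most $3|E'|M_e/\omega$ jobs in total.

Define the \emph{excess} of a slot $t$ as the number of jobs of $\mathcal J$ run in $t$, minus the number of reserved pairs $(j,t)$ with $j\in\mathcal J$. The total excess is the sum of the base lengths in $\mathcal J$, namely $3M_e+\sum_{f\in E_<}3M_f$. We now bound it slot by slot.
\begin{itemize}
\item At a free slot of an edge $f\in E_<\cup\{e\}$, all reserved pairs involve jobs of $\mathcal J$, so the excess is at most $k_f$. These slots contribute at most $2M_e+\sum_{f\in E_<}2M_f$.
\item At a free slot of higher level than $e$, every job of $\mathcal J$ that can run there has a reserved pair. The excess is at most $0$.
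\item At a free slot of another edge $f$ in the rainbow of $e$, only jobs of $e$ can create excess. Their windows contain the slot only if $f$ is nested inside $e$, and then only the $k_e$ long jobs are available. Since $k_en_f\le M_e/\omega$ in that case, these slots contribute at most $2|E'|M_e/\omega$.
\item An active paid slot holds no local job of $e$. Its excess is at most $k_e+3|E'|M_e/\omega$, and $k_e\le M_e/\omega$.
\end{itemize}
Comparing the two counts gives
\[M_e\le\bigl(2|E'|+|V'|+3|V'||E'|\bigr)M_e/\omega\le\tfrac67M_e,\]
which is impossible. So the vertices with active paid slots form a vertex cover of $G'$.

\paragraph{The gap and the running time} The optimum is at most $k+m$ for a satisfiable formula, and at least $k+m+\gamma m\ge(1+\gamma/2)(k+m)$ otherwise. An algorithm with ratio $1+\gamma/3$ distinguishes the two cases. Suppose it runs in time $N^{\log N/(\log\log N)^c}$ with $c=c_0+3$. Then we decide satisfiability in time $2^{O(m(\log m)^{2-c})}=2^{O(s/\log s)}$, contradicting ETH. This proves Theorem~\ref{thm:hard}.\qed

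\section{Conclusion}

Active time scheduling can be approximated arbitrarily well in quasi-polynomial time, whatever the nondecreasing cost function of each slot. Under ETH, two prices already rule out a polynomial-time scheme. The exponent of the logarithm in Theorem~\ref{thm:qptas} is large, and we have not tried to bring it close to the lower bound. Theorem~\ref{thm:hard} uses free slots in an essential way, so it says nothing about unit prices. It also leaves room for a constant-factor approximation in polynomial time for the generalized problem, and we do not know whether one exists.

\end{document}
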